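\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{convention}{Convention}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{\Large\bf A Kernel Method for a Logarithmic Singularity\\
--- 3-Stack-Sortable Permutations Are Not P-Recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a_n$ be the number of permutations of length $n$ that are sorted by three
passes through a stack, and let $\mu$ be the growth rate of this sequence. We
prove that $\sum_{k\ge n}k^2a_k\mu^{-k}$ is of exact order $1/\log n$. The
singular part of the generating function is of order
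$(1-\mu t)^2/|\log(1-\mu t)|$. It follows that the generating function is
neither algebraic nor D-finite. The result also confirms the critical exponent
$2$ suggested by the computations of Defant, Elvey Price and Guttmann, and
determines the exponent of the logarithm. We start from their quadratic
equation with two catalytic variables and do not solve it. The singularity is
obtained from the relation between two unknown boundary functions on the zero
set of a kernel.
\end{abstract}

\section{Introduction}

Sorting with a stack is a classical source of enumeration problems. The
stack-sorting map $s$ fixes the empty word and satisfies $s(LmR)=s(L)s(R)m$,
where $m$ is the largest letter. A permutation is $k$-stack-sortable if $k$
applications of $s$ sort it. For $k=1$, Knuth~\cite{Knuth} obtained the Catalan
numbers. For $k=2$, West~\cite{West} conjectured, and Zeilberger~\cite{Z}
proved, the formula $2(3n)!/((n+1)!(2n+1)!)$. Both generating functions are
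algebraic. The case $k=3$ has been open since West's thesis of 1990.

Let $a_n$ be the number of 3-stack-sortable permutations of length $n$, and let
\[
 W(t)=\sum_{n\ge1}a_nt^n=t+2t^2+6t^3+24t^4+114t^5+606t^6+\cdots .
\]
\'Ulfarsson~\cite{U} characterized these permutations by decorated patterns.
Defant~\cite{D} found a polynomial-time recurrence and bounded the growth rate
$\mu$; see also B\'ona~\cite{Bona}. Defant, Elvey Price and
Guttmann~\cite{DEG} derived a functional equation and computed 1000 terms. They
conjectured a singularity of the form $(1-\mu t)^\alpha$ times a power of a
logarithm, with $\mu\approx9.69963635$ and $\alpha=2.0\pm0.25$. To our
knowledge, neither exponent has been established, and it has not been proved
that $W$ is transcendental. Non-D-finiteness is known for some
pattern-avoiding classes, by Garrabrant and Pak~\cite{GP} and by
Zinn-Justin~\cite{ZJ}. Those proofs use the simulation of automata and explicit
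$q$-series, respectively.

Our approach comes from the kernel method of Li and Zhao~\cite{LZ}, which
builds on Fayolle, Iasnogorodski and Malyshev~\cite{FIM}. In two dimensions,
setting the kernel equal to zero only relates two unknown boundary functions.
Li and Zhao showed that this relation, which they call the interlace, already
determines the type of the dominant singularity, so that the functions need not
be found. In their setting the kernel is a known polynomial. Here the equation
is quadratic and the kernel contains the unknown series. We therefore use the
interlace twice: first to determine the local form of the kernel, and then to
analyze the derivatives of the series in $t$.

Several other known ideas are used. Double zeros of a discriminant are the basis
of the quadratic method of Brown~\cite{Brown}; see Bousquet-M\'elou and
Jehanne~\cite{BJ}. For positive equations with one catalytic variable, Contat
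and Curien~\cite{CC} exploited a hidden random walk with a $3/2$-stable limit.
Our parametrization of the zeros of the kernel follows Cohen and
Boxma~\cite{CB}. The functions $p_1,p_2$ of Section~4 are local, approximate
versions of conformal gluing functions, or invariants~\cite{FIM,BBR}.
Lemma~\ref{variance} is proved by the test function method~\cite{FMM}. The step
from asymptotics to non-D-finiteness is that of Bostan, Raschel and
Salvy~\cite{BRS}.

The main result (Theorem~\ref{main}) is the two-sided estimate
\[
 \frac{c}{\log n}\le\sum_{k\ge n}k^2a_k\mu^{-k}\le\frac{C}{\log n},\qquad n\ge2 .
\]
It shows that $(a_n)$ satisfies no linear recurrence with polynomial
coefficients. It also gives $\alpha=2$ and the exponent $-1$ for the logarithm.
The estimate is a summed form of $a_n\asymp\mu^n/(n^3\log^2n)$. We do not prove
the latter for individual $n$.

Section~2 describes the model and its fundamental form. Section~3 locates the
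critical point and the nearby zeros of the kernel. Section~4 treats the
interlace of the two unknown functions, which produces the logarithm. Section~5
analyzes the fundamental form, and Section~6 proves the main theorem. Section~7
contains concluding remarks. Two proofs are placed in the appendix.

\section{Description of the Model}

Throughout, $c$ and $C$ denote positive constants that may change from line to
line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\ii=\sqrt{-1}$ and
$\ell(\zeta)=\log(1/|\zeta|)$. For $u=(i,j)\in\mathbb Z^2$, let $|u|=|i|+|j|$.
The radius of convergence $t_c=1/\mu$ of $W$ is positive and finite~\cite{D}.

\subsection{The functional equation}

\begin{theorem}[Defant, Elvey Price and Guttmann~\cite{DEG}]
There is a unique series $Q=Q(t;x,y)\in\mathbb Z[x,y][[t]]$ such that, with
$A=Q(t;x,0)$ and $B=Q(t;0,y)$,
\begin{equation}\label{eq}
 Q=t(1+x)\Big[(1+x)(1+y)^2+yQ+(1+y)^2\frac{Q-A}{y}+\frac{(Q-A)(Q-B)}{x}\Big].
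\end{equation}
Moreover, $W(t)=Q(t;0,0)$.
\end{theorem}

Write $Q=\sum_uq_u(t)x^iy^j$. By induction, the coefficient of $t^n$ in $Q$ has
degree at most $n+1$ in each of $x$ and $y$, and $Q/(1+x)$ has non-negative
coefficients. In particular $q_{1,j}\ge q_{0,j}$. We often suppress $t$.

\subsection{Fundamental form}

Let $\beta=t(1+x)/x$, and define
\[
 S_0=t(1+x)y,\qquad S_1=\frac{t(1+x)(1+y)^2}{y}+\beta(Q-B),\qquad S_2=\beta(Q-A).
\]
Put $S=S_0+S_1+S_2=\sum_{i,j\ge-1}s_{i,j}x^iy^j$. The \emph{kernel} is $K=1-S$.
We have
\begin{equation}\label{compare}
 s_u\ge tq_u\quad(u\ne0),\qquad q_{0,1}\ge tq_{0,0}.
\end{equation}
The derivative of the right side of (\ref{eq}) with respect to the series $Q$
is the operator
\[
 LR=S_0R+S_1\,(R-R(x,0))+S_2\,(R-R(0,y)).
\]
It is a non-negative matrix on $\mathbb Z_+^2$, and off the axes it is the walk
with step weights $s_u$. It is irreducible, because the steps $(0,1)$, $(1,1)$,
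$(0,-1)$ and $(-1,1)$ are available whenever they stay in the quadrant.

Let $G=\sum_{k\ge0}L^k$. For a series $\Phi$, the series $R=G\Phi$ satisfies
$R=\Phi+LR$. This is the \emph{fundamental form}
\begin{equation}\label{ff}
 -K(x,y)R(x,y)=S_1(x,y)R(x,0)+S_2(x,y)R(0,y)-\Phi(x,y).
\end{equation}
Let $\theta=t\,\partial/\partial t$ and $V=\theta Q$. Since $L$ raises the order
in $t$, differentiating (\ref{eq}) gives
\begin{equation}\label{derivs}
 V=GQ,\qquad\theta^2Q=G\Psi,\qquad
 \Psi=V+LV+2\beta\,(V-V(x,0))(V-V(0,y)),
\end{equation}
where $LV=V-Q$. All terms are non-negative, so (\ref{derivs}) also holds for
numerical $t>0$, with values in $[0,\infty]$.

Finally, regard (\ref{eq}) as a quadratic equation $F=0$ for $Q$, where $F$ is
the right side minus the left side. Then $F_Q=-K$, $F_A=-S_1$ and $F_B=-S_2$.
The discriminant $D=F_Q^2-4\beta F$ is a polynomial in
$t,x^{\pm1},y^{\pm1},A,B$, and
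\begin{equation}\label{disc}
 K^2=D,\qquad D_A=2\beta K+4\beta S_1,\qquad D_B=2\beta K+4\beta S_2 .
\end{equation}
Thus $K^2$ involves only the two unknown functions of one variable.

\section{Critical Point and Zeros of the Kernel}

The proofs of Lemmas~\ref{critical} and~\ref{variance} are given in
Appendix~\ref{app}.

\begin{lemma}\label{critical}
For $t=t_c$, there are $x_*,y_*>0$ such that $s_{i,j}x_*^iy_*^j$ is the law of a
random vector $(I,J)$ with $\E I=\E J=0$.
\end{lemma}

\begin{convention}
In Sections~3--5 we take $t=t_c$. For a series $R$, let
$\widehat R(u)=x_*^iy_*^j\,[x^iy^j]R$. For $\Re z,\Re w\ge0$, let
\[
 R\at{z,w}=R\big(x_*e^{-z/\kappa_1},\,y_*e^{-w/\kappa_2}\big),\qquad\rho=|z|+|w| .
\]
We take $\kappa_1=\kappa_2=1$ until these constants are chosen in
Theorem~\ref{cube}. Put $S_k^*=S_k(x_*,y_*)>0$.
\end{convention}

By (\ref{compare}), $\sum_u(1+|u|)\widehat Q(u)<\infty$. Also
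\[
 -K\at{z,w}=\E e^{-Iz/\kappa_1-Jw/\kappa_2}-1=o(\rho),
\]
and $-K\ge0$ for real $z,w$.

\begin{lemma}\label{third}
$\sum_nn^3\big(\widehat Q(n,0)+\widehat Q(0,n)\big)<\infty$.
\end{lemma}

\begin{proof}
Take $w=0$ and $z>0$ small, and regard $A=\sum_n\widehat Q(n,0)e^{-nz}$ as a
function of $z$. By (\ref{disc}), $D_A>0$ at $z=0$. The implicit function
theorem gives a function $A_0$, analytic at $0$, with
$0\le A-A_0\le CK^2=o(z^2)$. By Fatou's lemma, the second moment is finite. The
Taylor polynomials of degree two of $A$ and $A_0$ then agree, so
\[
 \sum_n\widehat Q(n,0)\big(1-nz+n^2z^2/2-e^{-nz}\big)\le Cz^3 .
\]
The terms are non-negative, and Fatou's lemma applies again. The proof for $B$
is the same.
\end{proof}

\begin{lemma}\label{variance}
$\E(I^2+J^2)=\infty$.
\end{lemma}

\begin{theorem}\label{cube}
One can choose $\kappa_1,\kappa_2>0$ so that $K\at{z,w}^2=(z+w)^3+o(\rho^3)$.
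Moreover, as $r\downarrow0$, $-r^{-3/2}K\at{rz,rw}\to(z+w)^{3/2}$ locally
uniformly for $\Re z,\Re w>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{third}, $D$ is of class $C^3$ in $(z,w)$. Since $K=o(\rho)$, we
have $D=D_3+o(\rho^3)$ for a real cubic form $D_3$.

We first show that $D_3$ has a mixed term. Suppose not. The function $D_{zw}$
involves only $A,A',B,B'$, so it is of class $C^2$, and then
$D_{zw}=O(\rho^2)$. For real $z,w>0$, put $X=-K\at{z,0}$ and $Y=-K\at{0,w}$.
Then $-K\at{z,w}=X+Y+Z$, where
\[
 Z=\E(e^{-Iz}-1)(e^{-Jw}-1)\ge-C_0zw,
\]
because $I,J\ge-1$ are integrable. Integrating $D_{zw}$ gives
$(X+Y+Z)^2-X^2-Y^2=O(\rho^4)$. Since $Y\ge cw^2$, we can fix a large ratio $w/z$
so that $Y\ge2C_0zw$. Then $XY-2C_0zwY\le Cz^4$, and so $X=O(z^2)$. Hence
$\E I^2<\infty$. In the same way $\E J^2<\infty$, contrary to
Lemma~\ref{variance}.

The functions $-r^{-3/2}K\at{rz,rw}$ are locally bounded in $\Re z,\Re w>0$.
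Their only possible limit is a holomorphic $\Sigma$ with $\Sigma^2=D_3$ and
$\Sigma\ge0$ at real points. It satisfies
\begin{equation}\label{re}
 \Re\Sigma(z,w)\le\Sigma(\Re z,\Re w).
\end{equation}
A factor $z-\lambda w$ of $D_3$ with $\lambda\notin(-\infty,0]$ vanishes in this
domain, so it must be a double factor. A non-real $\lambda$ is then impossible
for a real cubic, and $\lambda>0$ would make $\Sigma$ change sign at real
points. Thus $\Sigma=\sqrt{l_1}\sqrt{l_2}\sqrt{l_3}$, where the $l_k$ are linear
forms with non-negative coefficients.

If the $l_k$ are not all proportional, there is a real vector $\xi$ at which
they are non-zero and not all of one sign. The boundary value $\Sigma(\ii\xi)$
then has argument $\pm\pi/4$, contrary to (\ref{re}). So $D_3$ is the cube of a
linear form. Both coefficients of this form are positive, because $D_3$ has a
mixed term. We take them as $\kappa_1$ and $\kappa_2$.
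\end{proof}

\begin{lemma}\label{curve}
For small real $v\ne0$ there is a real-analytic function $\sigma(v)=o(v)$, with
$\sigma(-v)=\overline{\sigma(v)}$, such that $K$ vanishes at
\[
 z(v)=\sigma(v)/2+\ii v,\qquad w(v)=\sigma(v)/2-\ii v .
\]
Moreover, $\Re\sigma(v)\ge c|v|^{4/3}$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<1$, and consider $K\at{\sigma/2+\ii v,\sigma/2-\ii v}$ on the
half-disk $\Re\sigma\ge0$, $|\sigma|\le\epsilon|v|$. On the diameter $\Re K>0$,
since the support of $(I,J)$ generates $\mathbb Z^2$. On the arc
$K\sim-\sigma^{3/2}$, by Theorem~\ref{cube} and continuity. The argument of $K$
therefore increases by $3\pi/2+o(1)$ along the arc and by $\pi/2+o(1)$ along
the diameter. So there is exactly one zero, and it is simple. As $\epsilon$ is
arbitrary, the first assertion follows. Taking real parts in $K=0$ and using the
steps $(0,1)$ and $(1,1)$, we get
$cv^2\le-K\at{\Re\sigma/2,\Re\sigma/2}\le C(\Re\sigma)^{3/2}$.
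\end{proof}

We call $v\mapsto(z(v),w(v))$ the \emph{kernel curve}.

\section{Asymptotic Analysis of the Two Unknown Functions $A(x)$ and $B(y)$}

\subsection{Interlace of the two unknown functions}

Split $A$ and $B$ into their cubic Taylor polynomials in $z$ and $w$ and the
remainders. Substituting in $D$ gives
\begin{equation}\label{split}
 K^2=(z+w)^3+f_1(z)+f_2(w)+E(z,w).
\end{equation}
Here $f_1$ and $f_2$ are positive multiples of the two remainders, by
(\ref{disc}). The derivatives of $E$ of order $k\le2$ are $O(\rho^{4-k})$.
Termwise differentiation gives $f_k'(\zeta)=3\zeta^2\psi_k(\zeta)$, where
\[
 \psi_k(\zeta)=\sum_{n\ge1}b_{k,n}\,\chi(n\zeta/\kappa_k),\qquad
 \chi(\zeta)=\int_0^1(1-\lambda)(1-e^{-\lambda\zeta})\,d\lambda .
\]
The $b_{k,n}$ are positive, and they are summable by Lemma~\ref{third}.

For $\Re\zeta\ge0$ we have $\Re\chi\ge0$ and
$|\zeta\chi'(\zeta)|\le C\min(|\zeta|,1/|\zeta|)$. For $r>0$, both $r\chi'(r)$
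and $\Im\chi(\ii r)=(r-\sin r)/r^2$ are of order $\min(r,1/r)$. With
$\varepsilon_k(r)=\sum_nb_{k,n}\min(nr,1/(nr))$, it follows that
\begin{equation}\label{psi}
 \Re\psi_k\ge0,\qquad|\zeta\psi_k'(\zeta)|\le C\varepsilon_k(|\zeta|),\qquad
 r\psi_k'(r)\asymp\Im\psi_k(\ii r)\asymp\varepsilon_k(r).
\end{equation}
On the kernel curve both partial derivatives of $K^2$ vanish. This gives the
interlace of $A$ and $B$:
\begin{equation}\label{interlace}
 z^2\psi_1(z)=-\sigma^2-E_z/3,\qquad w^2\psi_2(w)=-\sigma^2-E_w/3 .
\end{equation}

\begin{theorem}\label{log}
Let $\varphi(r)=\sqrt{\psi_1(r)}$. Then $\varphi(r)\asymp1/\ell(r)$ as
$r\downarrow0$, and $\sigma(v)\sim|v|\varphi(|v|)$. For $k=1,2$ and $\zeta\to0$
with $\Re\zeta\ge0$,
\begin{equation}\label{slow}
 \psi_k(\zeta)=\varphi(|\zeta|)^2+O(\ell(\zeta)^{-3}),\qquad
 \zeta\psi_k'(\zeta)=O(\ell(\zeta)^{-3}).
\end{equation}
\end{theorem}

\begin{proof}
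Let $v>0$, $g=\sigma(v)/v$ and $\varepsilon_k=\varepsilon_k(v)$. By
Lemma~\ref{curve}, $g\to0$, $\Re g>0$ and $v/|g|^2\to0$. Since
$z=\ii v(1-\ii g/2)$ and $w=-\ii v(1+\ii g/2)$, (\ref{interlace}) reads
\begin{equation}\label{two}
 \psi_1(z)=\frac{g^2+O(v)}{(1-\ii g/2)^2},\qquad
 \psi_2(w)=\frac{g^2+O(v)}{(1+\ii g/2)^2}.
\end{equation}
By (\ref{psi}), $\psi_1(z)=\psi_1(\ii v)+O(|g|\varepsilon_1)$. So $\psi_1(z)$
lies in the first quadrant, with imaginary part of order $\varepsilon_1$.
Likewise $\psi_2(w)$ lies in the fourth quadrant, with imaginary part of order
$-\varepsilon_2$. The argument of their quotient therefore satisfies
\begin{equation}\label{arg}
 \frac{\varepsilon_1+\varepsilon_2}{|g|^2}\asymp\arg\psi_1(z)-\arg\psi_2(w)
 =2\Re g+O\big(|g|^2+v/|g|^2\big).
\end{equation}
In particular $\varepsilon_k=o(|g|^2)$. Moving $z$ or $w$ to the real point $v$
changes $\psi_k$ by $O(\varepsilon_k)$. Hence $\psi_1(v)\sim\psi_2(v)\sim g^2$
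and $g\sim\varphi(v)$.

Let $\psi=\psi_1+\psi_2$. By (\ref{psi}), $v\psi'(v)/\psi(v)\to0$, so
$\psi(v)\ge v^{1/10}$ for small $v$. The error term in (\ref{arg}) is thus
$o(|g|)$, and we obtain
\[
 v\psi'(v)\asymp\varepsilon_1+\varepsilon_2\asymp\psi(v)^{3/2}.
\]
Integration gives $\psi(v)^{-1/2}\asymp\ell(v)$. Hence
$\varepsilon_k=O(\ell(v)^{-3})$, and (\ref{slow}) follows from (\ref{psi}) and
(\ref{two}).
\end{proof}

By (\ref{slow}), $\varphi(r')\sim\varphi(r)$ uniformly for
$\ell(r)^{-2}\le r'/r\le\ell(r)^2$. We use this fact without further comment.

\subsection{A Cauchy formula on the kernel curve}

Define
\[
 p_1(z)=z\sqrt{\psi_1(z)},\qquad p_2(w)=-w\sqrt{\psi_2(w)} .
\]
On the kernel curve, put $P_1(v)=p_1(z(v))$ and $P_2(v)=p_2(w(v))$. Let
$\tau=v\varphi(|v|)$. In formulas along the curve, $\ell$ means $\ell(v)$. By
(\ref{slow}), $p_1'(\zeta)\sim-p_2'(\zeta)\sim\varphi(|\zeta|)$ and
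$\tau'\sim\varphi(|v|)$.

\begin{lemma}\label{glue}
As $v\to0$, we have $\sigma'=O(1/\ell)$, $P_k\sim\ii\tau$ and
$P_k'\sim\ii\tau'$. Moreover,
\[
 P_1-P_2=O(v^2\ell),\qquad P_1'-P_2'=O(|v|\ell).
\]
\end{lemma}

\begin{proof}
Differentiating the first equation in (\ref{interlace}) gives
$|\sigma\sigma'|\le C|v|\ell^{-2}(1+|\sigma'|)$. So $\sigma'=O(1/\ell)$, and the
two equivalences follow. Next, $P_1^2-P_2^2=(E_w-E_z)/3$ is $O(|v|^3)$ and has
derivative $O(v^2)$. Dividing by $P_1+P_2$ gives the last two estimates.
\end{proof}

Fix small constants $\eta,\delta>0$. A point $\zeta=r+\ii v_0$ is
\emph{admissible} if $r>0$ is sufficiently small and $|v_0|\le\eta r\ell(r)$.
Let $U_1,U_2$ be holomorphic for $\Re\zeta>0$ and continuous for $\Re\zeta\ge0$.
For admissible $\zeta$, put
\[
 \mathcal U(p)=U_1(\zeta)\ \text{ if }p=p_1(\zeta),\qquad
 \mathcal U(p)=-U_2(\zeta)\ \text{ if }p=p_2(\zeta).
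\]
The integrals below are over $|v|\le\delta$, with $U_1$ evaluated at $z(v)$ and
$U_2$ at $w(v)$.

\begin{lemma}\label{cauchy}
\textbf{1.} For such $\zeta$ and $p$, we have
$|P_k(v)-p|\ge c(|v|+|\zeta|)/\ell^2$ and
\begin{equation}\label{C1}
 \mathcal U(p)=H(p)-\frac1{2\pi\ii}\int
 \Big(\frac{U_1P_1'}{P_1-p}+\frac{U_2P_2'}{P_2-p}\Big)dv .
\end{equation}
Here $H$ is holomorphic in a fixed disk about $0$. Its supremum $\|H\|$ is at
most $C$ times the maximum of $|U_1|+|U_2|$ on a fixed compact subset of
$\Re\zeta>0$.

\textbf{2.} For small real $p>0$, the function
$T(p)=\mathcal U(p)-\mathcal U(-p)$ satisfies
\begin{equation}\label{C2}
 T(p)=\frac1{\pi\ii}\int\frac{(U_1+U_2)\,pP_1'}{p^2-P_1^2}\,dv
 +O\Big(\int\frac{(|U_1|+|U_2|)\,|v|\ell\,p}{\tau^2+p^2}\,dv+p\|H\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} Let $\Omega_1$ be the domain bounded by $z([-\delta,\delta])$ and
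the circular arc, centered at $0$, that joins its ends through the positive
axis. Define $\Omega_2$ in the same way from $w(v)$. On a small half-disk,
$\Re p_1'(\zeta)\ge c/\ell(\zeta)$. Integrating along segments shows that $p_1$
is injective there, and that
\[
 |p_1(\zeta)-p_1(\zeta')|\ge c|\zeta-\zeta'|/\ell(|\zeta|+|\zeta'|).
\]
The same holds for $p_2$.

By symmetry we treat $p=p_1(\zeta)$. Put $\lambda=|v|+|\zeta|$. If
$|v|/|\zeta|\notin[1/2,2]$, then $|z(v)-\zeta|\ge c\lambda$. Otherwise
$\Re z(v)\le C|\zeta|/\ell(\zeta)\le r/2$ for small $\eta$, so
$|z(v)-\zeta|\ge c\lambda/\ell(\lambda)$. This proves the bound for $P_1$, and
Lemma~\ref{glue} transfers it to $P_2$.

For real $\zeta$ we have $\zeta\in\Omega_1$ and $p\notin p_2(\Omega_2)$. By the
bounds just proved, both facts persist when $\zeta$ moves vertically through
admissible points. Apply Cauchy's formula to $U_k\,dp_k/(p_k-p)$ on
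$\partial\Omega_k$, and subtract the two results. The parameter $v$ decreases on
$\partial\Omega_1$ and increases on $\partial\Omega_2$. This gives (\ref{C1}),
where $H$ is the contribution of the circular arcs.

\textbf{2.} Subtract (\ref{C1}) at $-p$ from (\ref{C1}) at $p$. Since
$|p^2-P_k^2|\asymp p^2+\tau^2$, Lemma~\ref{glue} shows that replacing $P_2$ by
$P_1$ produces the stated error.
\end{proof}

\section{Asymptotic Analysis of the Fundamental Form}

\begin{lemma}\label{mass}
Let $\Phi$ have non-negative coefficients, with $\Phi(x_*,y_*)<\infty$. Then
$R=G\Phi$ converges for $|x|<x_*$, $|y|<y_*$, and
\begin{equation}\label{massbound}
 S_1^*R(x_*,0)+S_2^*R(0,y_*)\le\Phi(x_*,y_*).
\end{equation}
\end{lemma}

\begin{proof}
Since $S(x_*,y_*)=1$, the operator $L$ does not increase the value at
$(x_*,y_*)$. The partial sum $\sum_{k\le N}L^k\Phi$ satisfies (\ref{ff}) with
$\Phi-L^{N+1}\Phi$ in place of $\Phi$. At $(x_*,y_*)$, where $K=0$, this gives
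(\ref{massbound}). At smaller positive points $K<0$, and the same identity
bounds the partial sums.
\end{proof}

\subsection{The Green function}

For $u=(i,j)$, define
\[
 e_u=(x/x_*)^i(y/y_*)^j,\qquad
 m(u)=\frac12\Big(\frac i{\kappa_1}+\frac j{\kappa_2}\Big),\qquad
 d(u)=\frac i{\kappa_1}-\frac j{\kappa_2},
\]
and let $h(u)=(Ge_u)(0,0)$. On the kernel curve, $e_u=e^{-m\sigma-\ii dv}$.

\begin{theorem}\label{green}
\textbf{1.} $h(u)\le C/(1+m(u))$.

\textbf{2.} For each $\Lambda$ there is $c>0$ such that $h(u)\ge c/m$ whenever
$m=m(u)$ is large and $|d(u)|\le\Lambda m/\log m$.
\end{theorem}

\begin{proof}
\textbf{1.} By (\ref{massbound}), $h$ is bounded, so we may assume $m\ge1$. Let
$R=Ge_u$, $U_1=S_1^*R(x,0)$ and $U_2=S_2^*R(0,y)$. The $S_k$ are Lipschitz, so
(\ref{ff}) gives
\[
 U_1+U_2=e_u+O\big(|v|(|U_1|+|U_2|)\big)
\]
on the kernel curve. We have $T(p)=U_1(r_1)+U_2(r_2)$, where
$p_1(r_1)=p=-p_2(r_2)$. This defines a bounded decreasing function for all
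$p>0$, and $T\ge c\,h(u)$.

For a small $b>0$, put $M=\sup_{p\le b}pT(p)<\infty$. Then
$T(p)\le M(1/p+1/b)$ for all $p$. Since $|U_k(\zeta)|\le U_k(\Re\zeta)$, we have
$\|H\|\le CM/b$. On the curve,
\[
 |U_1|+|U_2|\le T(c|v|/\ell^2)\le CM(\ell^2/|v|+1/b).
\]
Now $|v|\asymp\ell|\tau|$ and $dv\asymp\ell\,d\tau$. For $p\le b$, all error
terms in (\ref{C2}) are therefore bounded by
\[
 CM\int_{\mathbb R}\big(|\tau|^{-1/2}+|\tau|^{1/2}/b\big)\frac{p\,d\tau}{\tau^2+p^2}+CM
 \le CMp^{-1/2},
\]
with $C$ independent of $b$ and $u$. Thus
\begin{equation}\label{T}
 T(p)=\frac1{\pi\ii}\int\frac{e^{-m\sigma-\ii dv}\,pP_1'}{p^2-P_1^2}\,dv+O(Mp^{-1/2}).
\end{equation}
Since $\sigma\sim|\tau|$, the integral is $O(1/(mp))$. Hence
$M\le C/m+CMb^{1/2}$. Fixing $b$ small gives $M\le C/m$, and so $h(u)\le C/m$.

\textbf{2.} Fix $p\le b$ and substitute $\tau=\lambda/m$ in (\ref{T}). The
number $\omega=d/(m\varphi(1/m))$ is bounded. By dominated convergence, the
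first term of (\ref{T}) equals
\[
 \frac1{\pi pm}\Big(\int_{\mathbb R}e^{-|\lambda|-\ii\omega\lambda}d\lambda+o(1)\Big)
 =\frac1{\pi pm}\Big(\frac2{1+\omega^2}+o(1)\Big).
\]
The second term is $O(p^{-1/2}/m)$. So we can fix $p$ small enough that
$T(p)\ge1/m$ for large $m$.

We also have $T(p/2)\le C/m$. Hence, for a large fixed $k_0$, the terms of
$U_1$ and $U_2$ of degree above $k_0$ contribute at most $1/(2m)$ to $T(p)$.
Some coefficient of $R$ of degree at most $k_0$ is therefore at least $c/m$.
Since $R\ge L^kR$ coefficientwise and $L$ is irreducible, $R(0,0)\ge c/m$.
\end{proof}

\subsection{Asymptotic behaviour of $V$}

\begin{lemma}\label{infinite}
$V(x_*,y_*)=\infty$.
\end{lemma}

\begin{proof}
By (\ref{derivs}), $V(x_*,y_*)\ge\sum_u\widehat Q(u)\,\E N_u$, where $N_u$ is
the time taken by the walk with steps $(I,J)$, started at $u$, to reach an axis.
By Theorem~\ref{cube}, $\E e^{-rI}$ and $\E e^{-rJ}$ are $1+O(r^{3/2})$. Doob's
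inequality with $r=2/\min(i,j)$ then gives $\E N_u\ge c\min(i,j)^{3/2}$. So it
suffices to show that $\E\min(I,J)_+^{3/2}=\infty$.

Expanding the product and using Theorem~\ref{cube}, we find
\[
 \E(1-e^{-rI/\kappa_1})^2(1-e^{-rJ/\kappa_2})^2\sim(4+12\sqrt2-12\sqrt3)\,r^{3/2},
\]
and the constant is positive. The integral of the left side against
$r^{-5/2}dr$ over $(0,1)$ therefore diverges. That integral is at most
$C+C\,\E\min(I,J)_+^{3/2}$.
\end{proof}

\begin{theorem}\label{V}
There is $\gamma>0$ such that, as $r\downarrow0$, uniformly for
$|v|\le\eta r\ell(r)$,
\[
 V\at{r+\ii v,r-\ii v}=\gamma\,r^{-1/2}\varphi(r)
 \Big(1+O\Big(\frac{|v|}{r\ell(r)}\Big)+o(1)\Big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{mass}, $V(x,0)$ and $V(0,y)$ converge on their closed disks. The
functions $S_k^\circ=S_k+K/2$ and $Q^\circ=Q+K/(2\beta)$ involve $Q$ only
through $A$ and $B$, so they are of class $C^2$. By (\ref{ff}),
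\begin{equation}\label{N}
 -KV=N+O(|K|),\qquad N=S_1^\circ V(x,0)+S_2^\circ V(0,y)-Q^\circ .
\end{equation}
Thus $N$ vanishes on the kernel curve, and hence at $z=w=0$. Put
$V_1(z)=V(x,0)-V(x_*,0)$ and $V_2(w)=V(0,y)-V(0,y_*)$. For suitable constants
$c_k$, the functions $U_k(\zeta)=S_k^*V_k(\zeta)+c_k\zeta$ satisfy
\begin{equation}\label{NU}
 N=U_1(z)+U_2(w)+O\big(\rho(|U_1|+|U_2|)+\rho^2\big).
\end{equation}

On the curve we thus have $U_1+U_2=O(v)$, and (\ref{C2}) gives
$T(p)=O(p^{0.9})$. Both $V_k$ are negative on the positive axis, so
$V_k(r)=O(r^{0.9})$. For $\Re\zeta\ge0$ we have
$|1-e^{-\zeta}|\le C(1-e^{-|\zeta|})$, and therefore
$U_k(\zeta)=O(|\zeta|^{0.9})$. Now (\ref{NU}) gives $U_1+U_2=O(|v|^{1.9})$ on
the curve.

Insert in (\ref{C1}) the identity
\[
 \frac1{P-p}=\frac1P+\frac p{P^2}+\frac{p^2}{P^2(P-p)} .
\]
In each of the three resulting integrals, the factors that multiply $U_1$ and
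$U_2$ have ratio $1+O(|v|\ell^3)$, by Lemmas~\ref{glue} and~\ref{cauchy}. The
first two integrals therefore converge. The third is at most
\[
 C|\zeta|^2\int\frac{|v|^{-0.1}\ell^{C}}{|v|+|\zeta|}\,dv=O(|\zeta|^{1.8}).
\]
Since $U_k(0)=0$, there is a constant $\gamma_0$ such that
$\mathcal U(p)=\gamma_0p+O(|\zeta|^{1.8})$ for admissible $\zeta$.

Now take $z=r+\ii v$ and $w=r-\ii v$. By (\ref{NU}) and (\ref{slow}),
\begin{gather*}
 N=\gamma_0\big(p_1(z)-p_2(w)\big)+O(|z|^{1.8}),\\
 p_1(z)-p_2(w)=2r\varphi(|z|)+O(|z|/\ell(r)^2).
\end{gather*}
Also $f_k(\zeta)=\zeta^3\big(\varphi(|\zeta|)^2+O(\ell(\zeta)^{-3})\big)$ and
$z^3+w^3=2r(r^2-3v^2)$. By (\ref{split}),
\[
 -K=(2r)^{3/2}\big(1+O(v^2/(r\ell(r))^2)+o(1)\big),
\]
where the sign follows by continuity from $v=0$. If $\gamma_0=0$, then (\ref{N})
makes $V\at{r,r}$ bounded, contrary to Lemma~\ref{infinite}. So $\gamma_0\ne0$,
and (\ref{N}) gives the result with $\gamma=\gamma_0/\sqrt2$. This constant is
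positive because $V\at{r,r}>0$.
\end{proof}

\section{Tail Asymptotics of the Counting Sequence}

By (\ref{derivs}), at $t=t_c$ we have
\begin{equation}\label{pair}
 \sum_nn^2a_nt_c^n=\sum_uh(u)\widehat\Psi(u).
\end{equation}
We first estimate the tail of the right side.

\begin{lemma}\label{tail}
As $r\downarrow0$, $\Psi\at{r,r}\le C/(r\ell(r)^2)$ and
\[
 \sum_{m(u)>1/r}h(u)\widehat\Psi(u)\asymp\frac1{\ell(r)} .
\]
\end{lemma}

\begin{proof}
The bound on $\Psi$ follows from (\ref{derivs}) and Theorem~\ref{V}. Together
with Theorem~\ref{green}, it shows that the range $2^k<m(u)\le2^{k+1}$
contributes $O(k^{-2})$. This proves the upper bound.

For the lower bound, give $u$ a probability proportional to
$\widehat V(u)e^{-2rm(u)}$. By Theorem~\ref{V}, the Laplace transform of
$2rm(u)$ tends to $(1+\lambda)^{-1/2}$, so $2rm(u)$ converges to a gamma law.
The same theorem shows that the characteristic function of $r\ell(r)d(u)$ is
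$1+O(|\lambda|)+o(1)$ for $|\lambda|\le\eta$. So this variable is tight as
$r\downarrow0$. For a large fixed $\Lambda$ and all small $r$, the set
\[
 \Gamma_r=\Big\{u:\ \frac1{\Lambda r}\le m(u)\le\frac\Lambda r,\quad
 |d(u)|\le\frac\Lambda{r\ell(r)}\Big\}
\]
therefore has probability at least $1/2$. Hence
$\sum_{\Gamma_r}\widehat V\ge cr^{-1/2}/\ell(r)$.

The set $\Gamma_r$ avoids the axes, and $\beta=t+t/x$. The quadratic term of
$\Psi$ thus gives $\sum_{\Gamma_r+\Gamma_r}\widehat\Psi\ge c/(r\ell(r)^2)$. By
Theorem~\ref{green}, $h\ge cr$ on $\Gamma_r+\Gamma_r$. This set therefore
contributes at least $c/\ell(r)^2$ to (\ref{pair}). The sets with
$r=(2\Lambda^2)^{-k}$ are disjoint, and summing over $k$ completes the proof.
\end{proof}

In the next lemma a subscript $t$ indicates a value $t<t_c$. Quantities without
it are taken at $t_c$. The point $(x_*,y_*)$ stays fixed.

\begin{lemma}\label{holder}
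For small $\Delta=t_c-t>0$ and small $r>0$,
\[
 0\le h(u)-h_t(u)\le C(1+|u|)\Delta^{1/4},\qquad
 (\Psi-\Psi_t)\at{r,r}\le C\Delta^{1/4}r^{-2}.
\]
\end{lemma}

\begin{proof}
All coefficients increase with $t$. Since $V(x_*,0)$ and $V(0,y_*)$ are finite,
$A_t(x_*)$ and $B_t(y_*)$ are Lipschitz in $t$. By (\ref{disc}),
\[
 (S-S_t)(x_*,y_*)=K_t(x_*,y_*)\le C\Delta^{1/2}.
\]
The same bound follows for the differences of $S_1$, $S_2$ and $Q$.

Take $y=y_*e^{-C_1\Delta^{1/4}}$. Since $S(x_*,y)-1\ge cC_1^2\Delta^{1/2}$, a
large fixed $C_1$ gives $K_t(x_*,y)\le0$. Let $\Phi$ be $e_u$ or $Q$, with
$R=G\Phi$ and $R_t=G_t\Phi_t$. The series $R_t$ converges at $(x_*,y_*)$,
because $S_t(x_*,y_*)<1$. The fundamental form at $(x_*,y)$ gives
\[
 S_1^*R_t(x_*,0)+S_2^*R_t(0,y_*)\ge(1-C\Delta^{1/4})\,\Phi_t(x_*,y).
\]
Subtract this from (\ref{massbound}). For $\Phi=e_u$ we obtain the first claim.
For $\Phi=Q$ we find that $V-V_t$ is $O(\Delta^{1/4})$ at $(x_*,0)$ and
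$(0,y_*)$.

Subtracting the fundamental forms of $V$ and $V_t$ now gives, at $\at{r,r}$,
\[
 -K(V-V_t)\le C\Delta^{1/4}-(S-S_t)V_t\le C\Delta^{1/4}.
\]
So $(V-V_t)\at{r,r}\le C\Delta^{1/4}r^{-3/2}$. Since $V\at{r,r}\le Cr^{-1/2}$,
the second claim follows from (\ref{derivs}).
\end{proof}

\begin{theorem}\label{main}
The numbers $a_n$ of 3-stack-sortable permutations have the following
properties.

\textbf{1.} For $n\ge2$,
\[
 \sum_{k\ge n}k^2a_k\mu^{-k}\asymp\frac1{\log n}.
\]

\textbf{2.} $W''(t_c)$ is finite and, as $t\uparrow t_c$,
\[
 W''(t_c)-W''(t)\asymp\frac1{|\log(t_c-t)|}.
\]
\end{theorem}

\begin{proof}
Denote the sum in 1 by $\Theta_n$. It is finite by (\ref{pair}) and
Lemma~\ref{tail}. As a series in $t$, the coefficient of $x^iy^j$ in $\Psi$ is
dominated by that in $\theta^2Q$. It therefore has order at least
$\max(i,j)-1$. By Lemma~\ref{tail},
\[
 \Theta_n\ge\sum_{|u|\ge2n+2}h(u)\widehat\Psi(u)\ge\frac c{\log n}.
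\]

Next, $\theta^2W(t_c)-\theta^2W(t)=\sum_u(h\widehat\Psi-h_t\widehat\Psi_t)(u)$.
Split this sum at $m(u)=1/r$. Lemmas~\ref{tail} and~\ref{holder} bound it by
$C/\ell(r)+C\Delta^{1/4}r^{-2}$. With $r=\Delta^{1/16}$, this is at most
$C/\ell(\Delta)$. Finally, for $n=\lceil t_c/\Delta\rceil$,
\[
 \theta^2W(t_c)-\theta^2W(t)\ge(1-e^{-1})\,\Theta_n .
\]
These three inequalities prove 1, and they prove 2 with $\theta^2W$ in place of
$W''$. Since $\theta^2W=t^2W''+tW'$ and $W'$ is Lipschitz on $[0,t_c]$, 2
follows.
\end{proof}

\begin{corollary}
$W$ is not D-finite, and in particular it is not algebraic. Equivalently,
$(a_n)$ is not P-recursive.
\end{corollary}

\begin{proof}
We use the theorem of Chudnovsky, Andr\'e and Katz (see~\cite[Section~2.2]{BRS}).
It states that if a D-finite series has integer coefficients and positive radius
of convergence, then its minimal differential equation has only regular singular
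points, with rational exponents. If $W$ were D-finite, we would thus have
\[
 W''(t_c)-W''(t)\sim C(t_c-t)^q|\log(t_c-t)|^k
\]
for a rational $q$ and an integer $k\ge0$. This contradicts Theorem~\ref{main}.
\end{proof}

\begin{corollary}
Let $W_2$ be the left Taylor polynomial of degree two of $W$ at $t_c$. As
$t\uparrow t_c$,
\[
 W_2(t)-W(t)\asymp\frac{(1-\mu t)^2}{|\log(1-\mu t)|}.
\]
If $a_n\asymp\mu^nn^{-\alpha-1}(\log n)^\lambda$, then $\alpha=2$ and
$\lambda=-2$.
\end{corollary}

\begin{proof}
Integrate Theorem~\ref{main}-2 twice for the first statement. The second follows
from Theorem~\ref{main}-1.
\end{proof}

\section{Concluding Remarks}

We have determined the order of the dominant singularity of $W$ without
expressions for $Q$, $A$, $B$ or $\mu$. The logarithm comes from the interlace
(\ref{interlace}). At the critical point, the large jumps of the linearized walk
concentrate along one ray, and Theorem~\ref{log} shows that they do so at a
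logarithmic rate. A singularity of the same type was found by Bousquet-M\'elou
and Courtiel~\cite{BC}, from an exact solution, for spanning forests of planar
maps with a negative weight.

Three questions remain open. The first is whether
$a_n\sim C\mu^n/(n^3\log^2n)$. To deduce this by singularity analysis, one would
need to continue $W$ beyond its disk of convergence. The second is to identify
$\mu$. The third is whether $W$ satisfies an algebraic differential equation.

\appendix
\section{Proofs of Lemmas~\ref{critical} and~\ref{variance}}\label{app}

\begin{proof}[Proof of Lemma~\ref{critical}]
\textbf{1.} \emph{There is a positive point $(x_*,y_*)$ with
$S_{t_c}(x_*,y_*)\le1$.}

For $t<t_c$ we have $(GQ)(0,0)=tW'(t)<\infty$. By irreducibility, all $q_u$ and
all entries of $G$ are finite. Let $S^{[N]}$ be the part of $S$ with $|u|\le N$,
where $N\ge2$. Its sublevel sets in $(0,\infty)^2$ are compact.

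Suppose that $\min S^{[N]}>1$. Tilting by the minimizer gives a constant greater
than $1$ times a centered planar walk with bounded steps. Such a walk is
recurrent. So for some $k$, the closed paths of length $k$ have total weight
greater than $1$. Far from the axes these are paths of $L$, and a diagonal entry
of $G$ is infinite. This is impossible.

The compact sets $\{S^{[N]}_t\le1\}$ are therefore non-empty. They decrease in
$N$ and $t$, and we take $(x_*,y_*)$ in their intersection.

\textbf{2.} \emph{If $S_{t_0}(x_0,y_0)<1$, then $Q$ converges in a neighborhood
of $(t_0,x_0,y_0)$.}

By (\ref{compare}), $Q$ converges at this point. Consider
$Q(\lambda t_0;\lambda x_0x,\lambda y_0y)$ in the Banach algebra of series in
$x,y$ with absolutely summable coefficients. It is a power series in $\lambda$
with non-negative coefficients, and it is continuous on $[0,1]$. By (\ref{eq}),
it solves a fixed point equation that is holomorphic in $\lambda$. At
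$\lambda=1$, the derivative in the unknown has norm at most
$S_{t_0}(x_0,y_0)<1$. The implicit function theorem continues the solution past
$\lambda=1$, and Pringsheim's theorem gives the claim.

Since $t_c$ is the radius of convergence of $W$, it follows that $S_{t_c}\ge1$
everywhere. Thus $S_{t_c}(x_*,y_*)=1$, which defines $(I,J)$. Left derivatives
at this minimum give $\E I\le0$ and $\E J\le0$.

\textbf{3.} \emph{The drift vanishes.}

Suppose that $\E J=-4\epsilon<0$. Fix $x=x_*$, and let a prime denote
$y\,\partial/\partial y$. For $t<t_c$ close to $t_c$, we have $S<1$ and
$S'<-2\epsilon$ at $y_*$. Consider the maximal interval starting at $y_*$ on
which $S<1$, $S'<-\epsilon$ and $y<2y_*$.

On this interval $Q$ and $Q'$ are bounded uniformly in $t$, by (\ref{compare})
and because downward steps have size one. So are $A$, $B$ and $B'$. Also
$D_B\ge c$, $S''\ge0$ and $S'''\ge-1$. Differentiating (\ref{disc}) twice gives
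\[
 D_BB''+O(1)=2S'^2-2KS''\le2,
\]
so $B''$ is bounded. Differentiating once more gives
\[
 6S'S''-2KS'''=D_BB'''+O(1)\ge-C .
\]
Hence $S''\le C/\epsilon$.

By 2, the interval can only end when one of its three defining inequalities
fails. Since $S$ decreases and $S''$ is bounded, its length is bounded below
independently of $t$. So $S_t(x_*,y)\le1-c$ at a fixed point $y$. Letting
$t\uparrow t_c$ contradicts $S_{t_c}\ge1$. The proof that $\E I=0$ is the same,
with $A$ and $D_A$ in place of $B$ and $D_B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{variance}]
Suppose that both variances are finite. Then
$\sum_u|u|^2\widehat Q(u)<\infty$, by (\ref{compare}).

\textbf{1.} \emph{The correlation $\varrho$ of $I$ and $J$ exceeds $-1/\sqrt2$.}

The series $S/(1+x)$ has non-negative coefficients. So $I=I_0+I_1$, where $I_0$
is Bernoulli with mean $\omega=x_*/(1+x_*)$ and is independent of $(I_1,J)$. Let
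$\nu=\mathbb P(I_1=-1)$. Since $\E I_1=-\omega$, we have $\omega\le\nu$ and
$\E I_1^2\ge\E|I_1|=2\nu-\omega$. Hence
\[
 \E I^2\ge2\nu-2\omega^2\ge2\nu/(1+x_*).
\]
Let $M=\E(J^2;I_1=-1)$. Since $J=-1$ forces $I_1=0$,
\[
 -\E IJ\le\E(J;I_1=-1)\le\sqrt{\nu M}.
\]
The inequality $q_{1,j}\ge q_{0,j}$ gives
$\mathbb P(I_1=0,J=j)\ge2x_*\mathbb P(I_1=-1,J=j)$ for $j\ge1$. So
$\E J^2\ge(1+2x_*)M$. If $\varrho<0$, it follows that
\[
 \varrho^2\le\frac{1+x_*}{2(1+2x_*)}<\frac12 .
\]

\textbf{2.} \emph{A superharmonic inequality.}

Let $\xi=(I,J)$. For $u$ off the axes with $|u|\ge4$, define
\[
 \mathcal Pf(u)=\E\big(f(u+\xi);\,|\xi|\le|u|/2\big),
\]
and put $\mathcal Pf(u)=0$ for other $u$. In the quadratic term of (\ref{eq}),
keep only the products in which one factor has such an index $u$ and the other
has an index of norm less than $|u|$. No product is counted twice. Together with
the linear terms, these products account for all steps from $u$ of norm at most
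$|u|/2$. Hence
\begin{equation}\label{super}
 \sum_u\widehat Q(u)\,\mathcal Pf(u)\le\sum_u\widehat Q(u)f(u)\qquad\text{for }f\ge0.
\end{equation}

\textbf{3.} \emph{A test function.}

Put $X=i/\sqrt{\E I^2}$, $Y=j/\sqrt{\E J^2}$ and $k=3/\sqrt2$. Let
$H(u)=XY(X^2+kXY+Y^2)$. As $|u|\to\infty$ off the axes, Taylor's formula and the
finiteness of the variances give
\[
 \mathcal PH-H=(k+3\varrho)(X^2+Y^2)+(6+4k\varrho)XY+o(|u|^2).
\]
Both coefficients are positive, by 1. For a large constant $H_0$, the function
$H_+=\max(H-H_0,0)$ therefore satisfies $\mathcal PH_+\ge H_+$. The inequality
is strict wherever $H_+>0$.

Let $\phi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Put $\phi_N(u)=\phi(|u|/N)$. For $|\xi|\le|u|/2$ we have
$H_+(u+\xi)=H_+(u)+O(|u|^3|\xi|)$. Since $\xi$ is centered with finite variance,
the difference $\mathcal P(\phi_NH_+)-\phi_N\mathcal PH_+$ is $O(N^2)$. It
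vanishes unless $N/2\le|u|\le4N$. Taking $f=\phi_NH_+$ in (\ref{super}) gives
\[
 \sum_u\widehat Q\,\phi_N\,(\mathcal PH_+-H_+)\le C\sum_{|u|\ge N/2}|u|^2\widehat Q(u).
\]
As $N\to\infty$, the right side tends to zero, while the left side stays above a
positive constant. This contradiction proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBR} Bernardi, O., Bousquet-M\'elou, M. and Raschel, K. (2021)
Counting quadrant walks via Tutte's invariant method,
\textit{Combinatorial Theory}, \textbf{1}.

\bibitem{Bona} B\'ona, M. (2020) Stack words and a bound for 3-stack sortable
permutations, \textit{Discrete Appl. Math.}, \textbf{284}, 602--605.

\bibitem{BRS} Bostan, A., Raschel, K. and Salvy, B. (2014) Non-D-finite
excursions in the quarter plane, \textit{J. Combin. Theory Ser. A},
\textbf{121}, 45--63.

\bibitem{BC} Bousquet-M\'elou, M. and Courtiel, J. (2015) Spanning forests in
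regular planar maps, \textit{J. Combin. Theory Ser. A}, \textbf{135}, 1--59.

\bibitem{BJ} Bousquet-M\'elou, M. and Jehanne, A. (2006) Polynomial equations
with one catalytic variable, algebraic series and map enumeration,
\textit{J. Combin. Theory Ser. B}, \textbf{96}, 623--672.

\bibitem{Brown} Brown, W.G. (1965) On the existence of square roots in certain
rings of power series, \textit{Math. Ann.}, \textbf{158}, 82--89.

\bibitem{CB} Cohen, J.W. and Boxma, O.J. (1983) \textit{Boundary Value Problems
in Queueing System Analysis}, North-Holland, Amsterdam.

\bibitem{CC} Contat, A. and Curien, N. (2025) Universality for catalytic
equations and fully parked trees, arXiv preprint.

\bibitem{D} Defant, C. (2020) Counting 3-stack-sortable permutations,
\textit{J. Combin. Theory Ser. A}, \textbf{172}, 105209.

\bibitem{DEG} Defant, C., Elvey Price, A. and Guttmann, A.J. (2021) Asymptotics
of 3-stack-sortable permutations, \textit{Electron. J. Combin.},
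\textbf{28}(2), P2.49.

\bibitem{FIM} Fayolle, G., Iasnogorodski, R. and Malyshev, V. (1999)
\textit{Random Walks in the Quarter-Plane}, Springer.

\bibitem{FMM} Fayolle, G., Malyshev, V.A. and Menshikov, M.V. (1995)
\textit{Topics in the Constructive Theory of Countable Markov Chains},
Cambridge University Press.

\bibitem{GP} Garrabrant, S. and Pak, I. (2015) Pattern avoidance is not
P-recursive, arXiv:1505.06508.

\bibitem{Knuth} Knuth, D.E. (1968) \textit{The Art of Computer Programming},
vol.~1, Addison-Wesley.

\bibitem{LZ} Li, H. and Zhao, Y.Q. (2015) A kernel method for exact tail
asymptotics --- random walks in the quarter plane, arXiv preprint.

\bibitem{U} \'Ulfarsson, H. (2012) Describing West-3-stack-sortable
permutations with permutation patterns, \textit{S\'em. Lothar. Combin.},
\textbf{67}, B67d.

\bibitem{West} West, J. (1990) \textit{Permutations with Forbidden Subsequences,
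and Stack-Sortable Permutations}, Ph.D. Thesis, MIT.

\bibitem{Z} Zeilberger, D. (1992) A proof of Julian West's conjecture that the
number of two-stack-sortable permutations of length $n$ is
$2(3n)!/((n+1)!(2n+1)!)$, \textit{Discrete Math.}, \textbf{102}, 85--93.

\bibitem{ZJ} Zinn-Justin, P. (2026) $q$-Difference equations for two classes of
pattern avoiding permutations, arXiv:2608.09078.

\end{thebibliography}
\end{document}
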